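\documentclass[a4paper,10pt]{article}

\title{On the Densities of Tempered Stable Distributions: \\ Sharp Estimates for Every Rosi\'nski Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rd}{\mathrm d}
\newcommand{\rE}{\mathrm E}
\newcommand{\rP}{\mathrm P}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
We determine the density of every absolutely continuous $p$-tempered $\alpha$-stable distribution with $p\le1$ and $\alpha\ge-1$, up to a factor that depends only on the dimension. Nothing is assumed about the Rosi\'nski measure, and the estimate holds at all points and at all times. It is an integral of bounded dimension with a nonnegative integrand, describing one exponential tilt, a bounded number of large jumps, and a Gaussian remainder. A refinement has arbitrarily small relative error, uniformly over the whole class. On the line we obtain simpler formulas for the density and the tail, with absolute constants.
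\end{abstract}

\section{Introduction}

Tempered stable distributions, due to Rosi\'nski \cite{Rosinski}, arise when the L\'evy measure of a stable law is damped along every ray by a completely monotone factor. They are attractive as models, for instance of asset returns \cite{CGMY}, because they look stable on moderate scales and yet have lighter tails. Grabchak \cite{Grabchak} embedded them in the larger classes $TS^p_\alpha$, whose members are described by a shift and a Rosi\'nski measure $R$, and investigated the tails that these classes can produce. He characterized the finiteness of moments in terms of $R$ and proved that, for indices above $\alpha\vee0$, the distribution is regularly varying exactly when $R$ is. Behind these results stands a more basic question: given $R$, how much mass does the distribution put near a given point? Regular variation answers it only to first order and only for special $R$. It is silent about exponential tempering, about directions that take several jumps to reach, and about the passage between the stable, Gaussian and tail regimes as time varies.

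We answer this question for all $p\le1$ and $\alpha\ge-1$. This range contains all of Rosi\'nski's distributions, all non-Gaussian stable laws and, apart from Gaussian components, the whole of the Thorin and Goldie-Steutel-Bondesson classes of \cite{BMS}. We show that the density is comparable, at every point, to an explicit integral of bounded dimension. Unlike Fourier inversion, this integral runs over real exponential tilts and involves no cancellation. The constants depend on the dimension alone, so the estimate holds for the associated L\'evy process at all times. With a finer integrand, the ratio can be brought within any prescribed distance of one. There are two limitations. The case $p>1$ is not covered, and the estimate is an integral rather than an elementary function.

Earlier sharp estimates need structural assumptions. Stable densities can decay at different rates in different directions \cite{PruittTaylor}, \cite{Watanabe}, and the bounds for tempered stable densities in \cite{Sztonyk1}, \cite{Sztonyk2} impose regularity on the spectral measure. For symmetric jump kernels comparable to radial ones, \cite{CKK} treats all times, with different constants in the exponents of the upper and lower bounds. Kaleta and Sztonyk \cite{KaletaSztonyk} determine, for such kernels and small times, when the density is comparable to that of the L\'evy measure, and they point out that sharp estimates are unknown for many exponentially tempered processes. See \cite{KaletaPonikowski} for directional asymptotics under convolution equivalence, \cite{ChoKim}, \cite{GLT} for subordinators under scaling conditions, and \cite{GPT} for a few-big-jumps principle on the logarithmic scale. On the line, L\'evy processes with completely monotone jumps have been studied by complex-analytic methods in \cite{Kwasnicki}. To our knowledge, no published estimate is sharp for all Rosi\'nski measures and all times.

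Several of our ingredients are classical. The description of the Goldie-Steutel-Bondesson class through exponential jumps goes back, in $\R^d$, to \cite{BMS}. Saddlepoint approximations are due to Daniels \cite{Daniels}, and their accuracy for log-concave laws is studied in \cite{Jensen}, \cite{BNK}. Our estimates near the saddlepoint are those for self-concordant barriers \cite{NN}. We also use the Mecke formula \cite{LastPenrose} in the manner of Stein's method. The new step is a doubling argument that combines them. We write the density as an integral of Poisson probabilities of a small window, and observe that enlarging the window changes this integral by a bounded factor only. This forces most of the integral to come from parameters for which the Poisson probability is not a large deviation and can be computed.

In Section \ref{sec:mix} we represent tempered stable distributions as mixtures of log-concave ones. Section \ref{sec:dens} contains the main result and its proof. In Section \ref{sec:line} we give the simpler formulas available on the line.

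We close the introduction with some notation. The closed unit ball of $\R^d$ is $B$, the operator norm is $\|\cdot\|$, and $\tau(a)=a1_B(a)$. The variables $E,E',E_1,E_2,\dots$ are standard exponential and $N$ is a standard normal vector; these are independent of each other and of everything else. Unless we say otherwise, $C$ and the constants implied by $\asymp$ and $O(\cdot)$ depend only on $d$. The density of a nondegenerate log-concave law always means the version that is positive and continuous in the interior of the support and zero elsewhere.

\section{Tempered Stable Distributions as Mixtures}\label{sec:mix}

We use the parametrization of \cite{Grabchak}.

\begin{definition}
Let $\alpha<2$ and $p>0$. An infinitely divisible distribution on $\R^d$ belongs to $TS^p_\alpha$ if its Gaussian part vanishes and its L\'evy measure has the form
\begin{equation}\label{eq:M}
M(A)=\int_{\R^d}\int_0^\infty 1_A(tx)t^{-1-\alpha}e^{-t^p}\rd t\,R(\rd x)
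\end{equation}
for a measure $R$ with $R(\{0\})=0$, called its \textbf{Rosi\'nski measure}.
\end{definition}

\begin{remark}
If $p\le1$ and $\alpha\ge-1$ then $TS^p_\alpha\subset TS^1_{-1}$, see \cite{Grabchak}. Indeed, by complete monotonicity $t^{-1-\alpha}e^{-t^p}=\int u^{-1}e^{-t/u}\pi(\rd u)$ for a measure $\pi$ on $(0,\infty)$, and the Rosi\'nski measure $\Pi$ in the class $TS^1_{-1}$ is the image of $\pi\otimes R$ under $(u,x)\mapsto ux$. For example, when $p=1$ and $\alpha>-1$,
$$
\Pi(A)=\frac1{\Gamma(1+\alpha)}\int_{\R^d}\int_0^1 1_A(ux)u^{-1-\alpha}(1-u)^\alpha\rd u\,R(\rd x).
$$
\end{remark}

From now on $\mu\in TS^1_{-1}$ and $\Pi$ is its Rosi\'nski measure. Then $\int(|a|^2\wedge1)\Pi(\rd a)<\infty$ and, for some $\gamma\in\R^d$,
\begin{equation}\label{eq:exponent}
\log\hat\mu(z)=i\ip\gamma z+\int_{\R^d}\left(\frac1{1-i\ip za}-1-i\ip z{\tau(a)}\right)\Pi(\rd a).
\end{equation}
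The law at time $t$ of the associated L\'evy process has parameters $(t\Pi,t\gamma)$.

Let $\omega=\{a_j\}$ be a Poisson process with intensity $\Pi$. Almost surely $\sum|a_j|^2<\infty$, so we may define
$$
\zeta=\gamma+\lim_{\delta\downarrow0}\Big(\sum_{|a_j|>\delta}a_j-\int_{|a|>\delta}\tau(a)\Pi(\rd a)\Big),\qquad X=\zeta+\sum_j(E_j-1)a_j.
$$

\begin{proposition}\label{prop:mix}
1. $X$ has distribution $\mu$.\\
2. $\mu$ is absolutely continuous if and only if
\begin{equation}\label{eq:nondeg}
\Pi(\{a:\ip va\ne0\})=\infty\quad\mbox{for every }v\ne0.
\end{equation}
In this case the conditional law of $X$ given $\omega$ almost surely has a log-concave density $f_\omega$, and $f(x):=\rE f_\omega(x)$ is a density of $\mu$.\\
3. If $|\hat\mu|^{1/2}$ is integrable then $f$ is continuous.
\end{proposition}

When $\mu\in TS^p_\alpha$ with $\alpha\ge0$, condition \eqref{eq:nondeg} just says that $R$ is not carried by a hyperplane through the origin. If, moreover, $\alpha>0$ then $|\hat\mu(z)|\le e^{-c|z|^\alpha}$ for large $|z|$, and Part 3 applies. All of our estimates refer to the version $f$, which may in general take the value $\infty$.

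\begin{proof}
Discarding the points with $|a_j|\le\delta$, along with their compensator, leaves a shifted compound Poisson vector. Its exponent is \eqref{eq:exponent} with the integral restricted to $|a|>\delta$. Letting $\delta\downarrow0$ gives Part 1.

If \eqref{eq:nondeg} fails for $v$ then $\ip vX$ has an atom. Now assume \eqref{eq:nondeg}. The span of $\{a_j:|a_j|\le1/n\}$ decreases in $n$ and is eventually equal to a subspace $W$, which is deterministic by the zero-one law. If $v\perp W$ then only finitely many points have $\ip v{a_j}\ne0$, so $v=0$. Thus the conditional covariance $\sum a_ja_j^T$ is nonsingular. The conditional law is a weak limit of affine images of products of exponential laws. Hence it is log-concave and has a log-concave density, see \cite{Borell}.

For Part 3, the inequality $1-s\ge(1-s^2)/2$ gives
$$
\rE|\hat f_\omega(z)|=\exp\Big\{-\int\big(1-(1+\ip za^2)^{-1/2}\big)\Pi(\rd a)\Big\}\le|\hat\mu(z)|^{1/2}.
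$$
So we can average the Fourier inversion formula for $f_\omega$.
\end{proof}

The conditional cumulant generating function of $X$ is
\begin{equation}\label{eq:Lambda}
\Lambda(\xi)=\ip\xi\zeta-\sum_j\big(\log(1-\ip\xi{a_j})+\ip\xi{a_j}\big).
\end{equation}
It is finite and smooth on the open convex set $\Omega=\{\xi:\ip\xi{a_j}<1\mbox{ for all }j\}$ and tends to infinity at the boundary. We need one fact about log-concave densities. For identity covariance and $|y|\le1/9$ it is contained in Theorem 5.14 of \cite{LV}, and the form below follows by a linear change of variables.

\begin{lemma}\label{lem:LV}
Let $q$ be a log-concave probability density on $\R^d$ with mean zero and with covariance $h$, where $\|h-I\|\le1/10$. Then $C^{-1}\le q(0)\le C$, and $|\log q(y)-\log q(0)|\le C|y|$ for $|y|\le1/10$.
\end{lemma}

\section{Densities}\label{sec:dens}

In this section we assume \eqref{eq:nondeg}. Let $\mathcal P$ be the set of positive definite $d\times d$ matrices, with the measure $\varpi(\rd\Sigma)=(\det\Sigma)^{-(d+1)/2}\rd\Sigma$. Recall that $\varpi$ is invariant under inversion and under the maps $\Sigma\mapsto T\Sigma T^T$ with $T$ invertible.

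Fix $x\in\R^d$ and $\epsilon\in(0,1)$. For $\xi\in\R^d$ and $\Sigma\in\mathcal P$ define, on the half-space $\{a:\ip\xi a<1\}$,
$$
\beta(a)=\frac{\Sigma^{-1/2}a}{1-\ip\xi a},\qquad \Pi_\xi(\rd a)=\frac{\Pi(\rd a)}{1-\ip\xi a}.
$$
Split this half-space into the set $D$ of \emph{small} points, where $|\beta(a)|\le\epsilon$, and the set $D'$ of \emph{large} points, where $|\beta(a)|>\epsilon$. Put
\begin{eqnarray*}
K&=&\ip\xi\gamma+\int_{\R^d}\left(\frac{1_D(a)}{1-\ip\xi a}-1-\ip\xi{\tau(a)}\right)\Pi(\rd a),\\
m&=&\gamma+\int_{\R^d}\left(\frac{a1_D(a)}{(1-\ip\xi a)^2}-\tau(a)\right)\Pi(\rd a),\\
V&=&\int_D\beta(a)\beta(a)^T\,\Pi_\xi(\rd a).
\end{eqnarray*}
The integrands are bounded, because $1/(1-\ip\xi a)=1+\ip\xi{\Sigma^{1/2}\beta(a)}$. They are $O(|a|^2)$ at the origin, which is interior to $D$. Thus the integrals converge.

\begin{definition}
A \textbf{scenario} consists of $\xi\in\R^d$, $\Sigma\in\mathcal P$, and large points $a_1,\dots,a_k\in D'$, where $k\ge0$. For a scenario we write
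$$
H=\sum_{j=1}^k\beta(a_j)\beta(a_j)^T,\qquad \Delta=\Sigma^{-1/2}(x-m)-\sum_{j=1}^k\beta(a_j).
$$
The scenario is $(r,L)$\textbf{-balanced} if
\begin{equation}\label{eq:bal}
\|H+V-I\|\le3r\quad\mbox{and}\quad\Delta\in3rB+LV^{1/2}B.
\end{equation}
The set of such scenarios is denoted by $\mathcal B(r,L)$. For a nonnegative measurable function $w$ of the scenario we set
\begin{equation}\label{eq:I}
\cI[w](x)=\int_{\mathcal P}\int_{\R^d}e^{K-\ip\xi x}\sum_{k\ge0}\frac1{k!}\int_{(D')^k}w\ \rd\Pi_\xi^{\otimes k}\,\rd\xi\,\varpi(\rd\Sigma).
\end{equation}
\end{definition}

We always take $r\le1/40$. A balanced scenario then has $k\epsilon^2\le\tr H\le2d$. So for the weights used below \emph{the sum in \eqref{eq:I} stops at $k=2d/\epsilon^2$}. For a balanced scenario let $\kappa$ be the density at the origin of
$$
\sum_{j=1}^k(E_j-1)\beta(a_j)+V^{1/2}N.
$$
By Lemma \ref{lem:LV}, $\kappa\asymp1$. Finally, let $v_r=v_1r^{d(d+3)/2}$ be the Lebesgue measure of the set of pairs $(y,T)$, with $y\in\R^d$ and $T$ a symmetric matrix, such that $|y|\le r$ and $\|T\|\le r$.

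\begin{theorem}\label{thm:main}
1. Let $r=1/40$. There are positive constants $L$, $\epsilon$, and $C$, depending only on $d$, such that for every absolutely continuous $\mu\in TS^1_{-1}$ and every $x\in\R^d$
$$
C^{-1}f(x)\le\cI\big[1_{\mathcal B(r,L)}\big](x)\le Cf(x).
$$
2. For every $\eta\in(0,1)$ there are positive constants $r$, $L$, and $\epsilon$, depending only on $d$ and $\eta$, such that, with
\begin{equation}\label{eq:w}
w=\frac\kappa{v_r}\,1_{\{\|H+V-I\|\le r\}}\,\rP\big(|V^{1/2}N-\Delta|\le r,\ |N|\le L\big),
\end{equation}
for every absolutely continuous $\mu\in TS^1_{-1}$ and every $x\in\R^d$
$$
(1-\eta)f(x)\le\cI[w](x)\le(1+\eta)f(x).
$$
\end{theorem}

\begin{remark}
A scenario is a way of reaching $x$. The distribution is tilted by $\xi$, the large points contribute $k$ exponential jumps, and the small points contribute a nearly Gaussian vector. Condition \eqref{eq:bal} says that the resulting mean is close to $x$ and that the covariance given $\omega$ is close to $\Sigma$.

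Two informal computations, which are not used below, show where the classical approximations sit. If all relevant points are small then $k=0$, $V\approx I$, and $\kappa\approx(2\pi)^{-d/2}$. The Gaussian integral in $\xi$ then returns the saddlepoint approximation. If $d=1$ and the small points are negligible, then the term $k=1$ has $\kappa\approx e^{-1}$ and forces $a_1/(1-\xi a_1)\approx x$. It returns $\int_{ax>0}|a|^{-1}e^{-x/a}\Pi(\rd a)$, which is the density of $M$.
\end{remark}

We record a consequence before turning to the proof. It applies to every weight function, whereas the usual moment criterion in terms of the L\'evy measure (Theorem 25.3 in \cite{Sato}) requires submultiplicativity.

\begin{corollary}
Let $(X_t)$ be a L\'evy process such that the law of $X_1$ is an absolutely continuous member of $TS^p_\alpha$, where $p\le1$ and $\alpha\ge-1$. Let $F_t$ be the function $\cI[w]$ of Part 2, computed from $(t\Pi,t\gamma)$. For all $t>0$ and all Borel functions $\varphi\ge0$,
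$$
(1-\eta)\,\rE\varphi(X_t)\le\int_{\R^d}\varphi(x)F_t(x)\rd x\le(1+\eta)\,\rE\varphi(X_t).
$$
In particular, $F_t$ gives all tail probabilities with relative error at most $\eta$, and it decides the finiteness of every moment.
\end{corollary}

The proof of Theorem \ref{thm:main} rests on three lemmas. In the first one the configuration $\omega=\{a_j\}$ is fixed. For $\xi\in\Omega$ and $\Sigma\in\mathcal P$ put $\beta_j=\beta(a_j)$ and
$$
g=\Sigma^{-1/2}(\nabla\Lambda(\xi)-x),\qquad h=\Sigma^{-1/2}\nabla^2\Lambda(\xi)\Sigma^{-1/2}=\sum_j\beta_j\beta_j^T.
$$
Let $q$ be the density of $\sum_j(E_j-1)\beta_j$, and let $\kappa_\omega=q(0)$. Tilting by $\xi$ changes the mean of $E_j$ to $1/(1-\ip\xi{a_j})$. Therefore
\begin{equation}\label{eq:tilt}
f_\omega(x)=e^{\Lambda(\xi)-\ip\xi x}(\det\Sigma)^{-1/2}q(-g).
\end{equation}
Let $G_\rho$ denote the condition
$$
\xi\in\Omega,\qquad |g|\le\rho,\qquad\|h-I\|\le\rho.
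$$

If $f_\omega(x)>0$ then $x$ is interior to the support, so $\Lambda(\xi)-\ip\xi x$ tends to infinity as $|\xi|\to\infty$. It therefore attains its minimum at a point $\xi_\omega\in\Omega$, where $\nabla\Lambda(\xi_\omega)=x$. Write $\Sigma_\omega=\nabla^2\Lambda(\xi_\omega)$. To allow for the possibility that $f(x)=\infty$ we use the cutoff $\psi_n(\Sigma)=1\wedge n\sqrt{\det\Sigma}$ and set
$$
f_n(x)=\rE\big[f_\omega(x)\psi_n(\Sigma_\omega)\big],
$$
where the product is zero if $f_\omega(x)=0$. The minimum of $\Lambda(\xi)-\ip\xi x$ is at most $\Lambda(0)=0$. Thus \eqref{eq:tilt} and Lemma \ref{lem:LV} give $f_\omega(x)\le C(\det\Sigma_\omega)^{-1/2}$. It follows that $f_n(x)\le Cn$, and clearly $f_n(x)\uparrow f(x)$. Let $\cI_n$ be \eqref{eq:I} with the extra factor $\psi_n(\Sigma)$ in the integrand.

\begin{lemma}\label{lem:quenched}
For $\rho\in(0,1/10]$ and almost every $\omega$,
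$$
\int_{\mathcal P}\int_{\R^d}1_{G_\rho}\,\kappa_\omega\,e^{\Lambda(\xi)-\ip\xi x}\psi_n(\Sigma)\,\rd\xi\,\varpi(\rd\Sigma)=e^{O(\rho)}v_\rho\,f_\omega(x)\psi_n(\Sigma_\omega).
$$
\end{lemma}

\begin{proof}
On $G_\rho$, Lemma \ref{lem:LV} gives $\kappa_\omega\asymp1$ and $q(-g)=e^{O(\rho)}\kappa_\omega$. By \eqref{eq:tilt}, the condition $G_\rho$ never holds if $f_\omega(x)=0$. Otherwise the integrand on $G_\rho$ equals
\begin{equation}\label{eq:integrand}
e^{O(\rho)}f_\omega(x)\sqrt{\det\Sigma}\ \psi_n(\Sigma),
\end{equation}
and it remains to locate $G_\rho$. Put
$$
y=\Sigma_\omega^{1/2}(\xi-\xi_\omega),\qquad c_j=\frac{\Sigma_\omega^{-1/2}a_j}{1-\ip{\xi_\omega}{a_j}},\qquad s_j=\ip y{c_j}.
$$
Then $\sum c_jc_j^T=I$, $\sum s_j^2=|y|^2$, and $1-\ip\xi{a_j}=(1-\ip{\xi_\omega}{a_j})(1-s_j)$. Hence, for $\xi\in\Omega$,
$$
\Sigma_\omega^{-1/2}(\nabla\Lambda(\xi)-x)=\sum_j\frac{s_jc_j}{1-s_j},\qquad
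\Sigma_\omega^{-1/2}\nabla^2\Lambda(\xi)\Sigma_\omega^{-1/2}=\sum_j\frac{c_jc_j^T}{(1-s_j)^2}.
$$
Let $\lambda=|(\nabla^2\Lambda(\xi))^{-1/2}(\nabla\Lambda(\xi)-x)|$. If $|y|<1$ then $\xi\in\Omega$, and these formulas give
\begin{equation}\label{eq:inner}
\frac{\Sigma_\omega}{(1+|y|)^2}\le\nabla^2\Lambda(\xi)\le\frac{\Sigma_\omega}{(1-|y|)^2},\qquad \lambda\le|y|\,\frac{1+|y|}{1-|y|}.
\end{equation}
Conversely, suppose that $\xi\in\Omega$ and $\lambda\le1/9$. Put $t_j=s_j/(1-s_j)>-1$ and $t=(\sum t_j^2)^{1/2}$, so that $t^2=\ip{\xi-\xi_\omega}{\nabla^2\Lambda(\xi)(\xi-\xi_\omega)}$. By the Cauchy-Schwarz inequality,
$$
\frac{t^2}{1+t}\le\sum_j\frac{t_j^2}{1+t_j}=\ip{\xi-\xi_\omega}{\nabla\Lambda(\xi)-x}\le t\lambda.
$$
Thus $t\le\lambda/(1-\lambda)$. Since $s_j=t_j/(1+t_j)$, we get
\begin{equation}\label{eq:outer}
|y|\le\frac t{1-t}\le\frac\lambda{1-2\lambda}.
\end{equation}

For fixed $\xi$, the condition $\|h-I\|\le\rho$ reads $(1-\rho)\Sigma\le\nabla^2\Lambda(\xi)\le(1+\rho)\Sigma$. By invariance, the set of these $\Sigma$ has $\varpi$-measure $e^{O(\rho)}\mathrm{Leb}\{T:\|T\|\le\rho\}$. On this set $\sqrt{1-\rho}\,\lambda\le|g|\le\sqrt{1+\rho}\,\lambda$, and $\rho/\sqrt{1-\rho}\le1/9$. By \eqref{eq:inner} and \eqref{eq:outer}, the further condition $|g|\le\rho$ therefore lies between two conditions of the form $|y|\le\rho e^{O(\rho)}$, and on $G_\rho$ we have $\det\Sigma=e^{O(\rho)}\det\Sigma_\omega$. As $\rd y=\sqrt{\det\Sigma_\omega}\,\rd\xi$, integrating \eqref{eq:integrand} gives the result.
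\end{proof}

Next we average over $\omega$. Given a scenario, let $\tilde\rP$ be the law under which $\omega$ consists of $a_1,\dots,a_k$ together with a Poisson process on $D$ with intensity $\Pi_\xi$. The values of $\beta$ at the small points then form a Poisson process whose intensity $\nu$ is carried by $\epsilon B$ and satisfies $\int bb^T\nu(\rd b)=V$. Let $Z$ be the compensated sum of its points $b$, and let $S$ be the sum of the matrices $bb^T$. Differentiating \eqref{eq:Lambda} and comparing with the definition of $m$, we find that
\begin{equation}\label{eq:gh}
g=Z-\Delta,\qquad h=H+S.
\end{equation}
Define two functions of the scenario by
$$
P_\rho=\tilde\rP(G_\rho),\qquad u_\rho=\tilde\rE[\kappa_\omega1_{G_\rho}].
$$
By Lemma \ref{lem:LV}, $u_\rho\asymp P_\rho$ when $\rho\le1/10$.

\begin{lemma}\label{lem:annealed}
For $\rho\in(0,1/10]$ and every $\epsilon\in(0,1)$,
$$
\cI_n[u_\rho](x)=e^{O(\rho)}v_\rho f_n(x)\quad\mbox{and}\quad\cI_n[P_\rho](x)\asymp v_\rho f_n(x).
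$$
\end{lemma}

\begin{proof}
Fix $\xi$ and $\Sigma$. The points of $\omega$ in $D$ and in $D^c$ form independent Poisson processes, and $\Pi(D^c)<\infty$. The event $\{\xi\in\Omega\}$ says that all points in $D^c$ belong to $D'$. On this event \eqref{eq:Lambda} can be rewritten as
$$
e^{\Lambda(\xi)}=e^{K+\Pi(D^c)}\,U\prod_{a_j\in D'}\frac1{1-\ip\xi{a_j}},
$$
where, with $D_\delta=D\cap\{|a|>\delta\}$,
$$
U=\lim_{\delta\downarrow0}\ e^{\Pi(D_\delta)-\Pi_\xi(D_\delta)}\prod_{a_j\in D_\delta}\frac1{1-\ip\xi{a_j}}.
$$
The expression under the limit is the likelihood ratio that changes the intensity on $D_\delta$ from $\Pi$ to $\Pi_\xi$. It is a martingale as $\delta$ decreases, with second moment at most
$$
\exp\int_D\Big(\frac1{1-\ip\xi a}-1\Big)^2\Pi(\rd a)<\infty.
$$
Hence $U$ changes the intensity on $D$ from $\Pi$ to $\Pi_\xi$. Summing over the number of points in $D'$, we obtain
$$
\rE\big[1_{G_\rho}\kappa_\omega e^{\Lambda(\xi)}\big]=e^K\sum_{k\ge0}\frac1{k!}\int_{(D')^k}u_\rho\,\rd\Pi_\xi^{\otimes k}.
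$$
The first claim now follows by taking expectations in Lemma \ref{lem:quenched}. The second follows from the first.
\end{proof}

Lemma \ref{lem:annealed} shows that replacing $P_r$ by $P_{4r}$ increases the integral by a bounded factor only. The last lemma shows that a single scenario has this doubling property only if it is balanced, and it computes the contribution of balanced scenarios.

\begin{lemma}\label{lem:poisson}
Fix $r\in(0,1/40]$.\\
1. For $\delta\in(0,1)$ let $L_0=\sqrt{2d}/(r\delta^{3/2})$. If $\epsilon$ is small enough, then every scenario with $P_r>\delta P_{4r}$ is $(r,L_0)$-balanced.\\
2. For every $L>0$ there is a $c=c(d,r,L)>0$ such that, if $\epsilon$ is small enough, then $P_{4r}\ge c$ on $\mathcal B(r,L)$.\\
3. As $\epsilon\downarrow0$, uniformly over scenarios with $\|H+V-I\|\le3r$,
$$
u_{r-r^2}-o(1)\le\kappa\,1_{\{\|H+V-I\|\le r\}}\rP\big(|V^{1/2}N-\Delta|\le r\big)\le u_{r+r^2}+o(1).
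$$
The thresholds for $\epsilon$ and the terms $o(1)$ depend only on $d$, $r$, $\delta$, and $L$.
\end{lemma}

\begin{proof}
We begin with Part 1, taking $\epsilon\le r$. Write $\omega+b$ for the configuration with one more small point, at which $\beta$ takes the value $b$. By \eqref{eq:gh}, this adds $b$ to $g$ and $bb^T$ to $h$. Thus $\omega\in G_r$ implies $\omega+b\in G_{2r}$. By the Mecke formula (Theorem 4.1 in \cite{LastPenrose}),
$$
P_r\,\tr V\le\int|b|^2\,\tilde\rP(\omega+b\in G_{2r})\,\nu(\rd b)=\tilde\rE\big[1_{G_{2r}}\tr S\big]\le2d\,P_{4r}.
$$
So $\tr V\le2d/\delta$.

Let $\chi$ be the continuous piecewise linear function of $|g|\vee\|h-I\|$ that equals $1$ on $[0,r]$, equals $0$ on $[2r,\infty)$, and is linear in between. Then $\bar\chi:=\tilde\rE\chi\ge P_r>\delta P_{4r}$. The difference $\chi(\omega+b)-\chi(\omega)$ vanishes outside $G_{3r}$ and is at most $|b|/r$ in absolute value. Hence its expectation $\partial(b)$ satisfies
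$$
|\partial(b)|\le\frac{|b|}rP_{4r}\le\frac{|b|}{r\delta}\,\bar\chi.
$$
Applying the Mecke formula to the points with $|b|>s$ and letting $s\downarrow0$ gives
$$
\tilde\rE[\chi Z]=\int b\,\partial(b)\,\nu(\rd b),\qquad\tilde\rE[\chi(S-V)]=\int bb^T\partial(b)\,\nu(\rd b).
$$
Wherever $\chi>0$ we have $\|H+S-I\|\le2r$ and $|Z-\Delta|\le2r$. Dividing by $\bar\chi$, we conclude that
$$
\|H+V-I\|\le2r+\frac{\epsilon\,\tr V}{r\delta}\le2r+\frac{2d\epsilon}{r\delta^2}
$$
and that, for every $z\in\R^d$,
$$
\ip z\Delta\le2r|z|+\frac1{r\delta}\int|\ip zb|\,|b|\,\nu(\rd b)\le2r|z|+L_0|V^{1/2}z|.
$$
The first bound is at most $3r$ when $\epsilon$ is small. The right side of the second is the support function of $2rB+L_0V^{1/2}B$. This proves Part 1.

In Parts 2 and 3 we have $V\le2I$. Therefore $\int|b|^3\nu(\rd b)\le2d\epsilon$, and $\tilde\rE\|S-V\|^2\le\int|b|^4\nu(\rd b)\le2d\epsilon^2$. So the event
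$$
A=\{\|S-V\|\le\sqrt\epsilon\}
$$
has probability at least $1-2d\epsilon$. Let $\varphi$ be smooth and compactly supported. Lindeberg's replacement argument gives
$$
|\tilde\rE\varphi(Z)-\rE\varphi(V^{1/2}N)|\le C_\varphi\int|b|^3\nu(\rd b),
$$
where $C_\varphi$ depends only on $d$ and on bounds for the derivatives of $\varphi$. Thus, for fixed $s,t>0$ and uniformly in $y\in\R^d$,
\begin{equation}\label{eq:clt}
\tilde\rP(|Z-y|\le s)\le\rP(|V^{1/2}N-y|\le s+t)+o(1),
\end{equation}
and the same holds with $Z$ and $V^{1/2}N$ interchanged.

For Part 2, write $\Delta=\Delta_0+LV^{1/2}z$ with $|\Delta_0|\le3r$ and $|z|\le1$. We have
$$
\rP\big(|V^{1/2}N-LV^{1/2}z|\le r/2\big)\ge\rP(|N-Lz|\le r/3)\ge2c
$$
for some $c=c(d,r,L)>0$. By the interchanged form of \eqref{eq:clt}, $|Z-\Delta|\le4r$ with probability at least $2c-o(1)$. On $A$ we have $\|H+S-I\|\le4r$ once $\sqrt\epsilon\le r$. Part 2 follows.

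For Part 3 take $\sqrt\epsilon\le r^2$ and fix $\omega\in A$. The numbers $\kappa_\omega$ and $\kappa$ are the densities at the origin of two centered log-concave vectors $Y$ and $Y'$, whose covariances are within $1/10$ of $I$. We obtain $Y'$ from $Y$ by replacing the sum of $(E_j-1)\beta_j$ over the small points by $V^{1/2}N$. Lindeberg's argument now gives
$$
|\rE\varphi(Y)-\rE\varphi(Y')|\le C_\varphi(\epsilon\,\tr S+\|S-V\|)=o(1).
$$
Let $\varphi$ be a probability density supported in $sB$, where $s\le1/10$. By Lemma \ref{lem:LV}, $|\kappa_\omega-\kappa|\le Cs+o(1)$. Since $s$ is arbitrary, $\kappa_\omega=\kappa+o(1)$ uniformly on $A$. Moreover, on $A$,
$$
\|H+S-I\|\le r-r^2\ \Longrightarrow\ \|H+V-I\|\le r\ \Longrightarrow\ \|H+S-I\|\le r+r^2.
$$
Part 3 follows from these facts, the boundedness of $\kappa$ and of $\kappa_\omega1_{G_{r+r^2}}$, and both forms of \eqref{eq:clt} with $t=r^2$.
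\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the inequalities for $\cI_n$ and the finite number $f_n=f_n(x)$, with constants that do not depend on $n$. The theorem then follows by monotone convergence. By Lemma \ref{lem:annealed} and Part 2 of Lemma \ref{lem:poisson}, for every $r$ and $L$ and all small $\epsilon$,
\begin{equation}\label{eq:upper}
\cI_n[1_{\mathcal B(r,L)}]\le c^{-1}\cI_n[P_{4r}]\le C(d,r,L)f_n.
\end{equation}
By Part 1 of Lemma \ref{lem:poisson}, $P_r\le\delta P_{4r}+1_{\mathcal B(r,L_0)}$. Since $v_{4r}\asymp v_r$, Lemma \ref{lem:annealed} yields
$$
C^{-1}v_rf_n\le C\delta v_rf_n+\cI_n[1_{\mathcal B(r,L_0)}].
$$
Taking $r=1/40$, $\delta=1/(2C^2)$, $L=L_0$, and $\epsilon$ small proves Part 1.

Now let $w$ be as in \eqref{eq:w}, with $L\ge L_0$. It vanishes outside $\mathcal B(r,L)$, so Part 3 of Lemma \ref{lem:poisson} gives
$$
v_rw\le u_{r+r^2}+o(1)1_{\mathcal B(r,L)}.
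$$
For the opposite bound, use Part 3 of that lemma on $\mathcal B(r,L_0)$, and use $u_{r-r^2}\le CP_r\le C\delta P_{4r}$ on the complement. This gives
$$
u_{r-r^2}\le v_rw+C\delta P_{4r}+\big(C\,\rP(|N|>L)+o(1)\big)1_{\mathcal B(r,L_0)}.
$$
Apply $\cI_n$ to both inequalities and divide by $v_r$. By Lemma \ref{lem:annealed}, \eqref{eq:upper}, and the fact that $v_{r\pm r^2}=e^{O(r)}v_r$,
$$
|\cI_n[w]-f_n|\le\Big(Cr+C\delta+C(d,r,\delta)\,\rP(|N|>L)+C(d,r,\delta,L)\,o(1)\Big)f_n.
$$
Choosing $r$, $\delta$, $L$, and $\epsilon$ in this order makes each of the four terms at most $\eta/4$. This proves Part 2.
\end{proof}

\section{Densities and Tails on the Line}\label{sec:line}

When $d=1$, tilting preserves the order of the points of $\omega$. It is then enough to condition on the largest and the smallest point, and no cutoffs are needed. Assume that $\Pi(\R)=\infty$, which is \eqref{eq:nondeg}, and for $s>0$ define
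$$
a_+(s)=\inf\{a>0:\Pi((a,\infty))\le s\},\quad a_-(s)=-\inf\{a>0:\Pi((-\infty,-a))\le s\}.
$$
For $u,v>0$ let $K_{u,v}(\theta)=\gamma\theta+K^+_u(\theta)+K^-_v(\theta)$, where
$$
K^\pm_u(\theta)=-\log(1-\theta a_\pm(u))+\int_0^\infty\left(\frac{\theta a_\pm(s)1_{\{s>u\}}}{1-\theta a_\pm(s)}-\theta\tau(a_\pm(s))\right)\rd s.
$$
This function is strictly convex on the open interval where $\theta a_+(u)<1$ and $\theta a_-(v)<1$. If the equation $K_{u,v}'(\theta)=x$ has a solution $\theta$, put $\sigma=K_{u,v}''(\theta)^{1/2}$ and
$$
S_{u,v}(x)=\frac{e^{K_{u,v}(\theta)-\theta x}}\sigma.
$$
If there is no solution, put $S_{u,v}(x)=0$. For $x\le K_{u,v}'(0)$ let $T_{u,v}(x)=1$. For $x>K_{u,v}'(0)$ let
$$
T_{u,v}(x)=\frac{e^{K_{u,v}(\theta)-\theta x}}{1+\theta\sigma},
$$
again with the value $0$ if there is no solution.

\begin{theorem}\label{thm:line}
For every absolutely continuous $\mu\in TS^1_{-1}$ on $\R$ and every $x\in\R$,
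\begin{eqnarray*}
f(x)&\asymp&\int_0^\infty\int_0^\infty S_{u,v}(x)\,e^{-u-v}\,\rd u\,\rd v,\\
\mu((x,\infty))&\asymp&\int_0^\infty\int_0^\infty T_{u,v}(x)\,e^{-u-v}\,\rd u\,\rd v.
\end{eqnarray*}
The implied constants are absolute.
\end{theorem}

When the jumps are of one sign, these are single integrals. To pass to time $t$, replace $a_\pm(s)$ by $a_\pm(s/t)$ and $\gamma$ by $t\gamma$. Since $TS^1_{-1}$ is closed under linear maps, the second formula also gives the probability of every half-space in $\R^d$, with constants that do not depend on $d$. We will use the following local estimate.

\begin{lemma}\label{lem:edge}
Let $Y=E+W$ with $W=bE'+W'$, where $|b|\le1$ and $W'$ has a law in $TS^1_{-1}$ whose Rosi\'nski measure is carried by $[-1,1]$. Let $\sigma^2=\mathrm{var}(Y)$ and let $q(y)=\rE[e^{W-y}1_{\{W<y\}}]$ be the density of $Y$. There are absolute constants $c,C>0$ such that $q\le C/\sigma$ everywhere and $q(y)\ge c/\sigma$ for $|y-\rE Y|\le c\sigma$.
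\end{lemma}

\begin{proof}
Let $s^2=\mathrm{var}(W)=\sigma^2-1$. First assume that $s\le100$. Then $q\le1\le101/\sigma$. If $|y-\rE Y|\le1/2$ then $y-\rE W\in[1/2,3/2]$. Cantelli's inequality gives $\rP(W<y)\ge2c_1$ for an absolute constant $c_1>0$. Chebyshev's inequality gives $\rP(W<y-\ell)\le c_1$ for an absolute constant $\ell$. Hence $q(y)\ge c_1e^{-\ell}$.

Now assume that $s>100$. The fourth cumulant of $W'$ is at most $12\,\mathrm{var}(W')$. Split $W'$ into $n$ independent and identically distributed pieces, bound their third absolute central moments by the Cauchy-Schwarz inequality, and let $n\to\infty$. The sum of these moments, together with that of $bE'$, is eventually at most $4s^2$. By the Berry-Esseen theorem, the distribution function of $(W-\rE W)/s$ is within $4/s$ of the standard normal one. So every interval of length one has probability at most $9/s$ under the law of $W$, which gives $q\le C/\sigma$. If $|y-\rE Y|\le\sigma/2$ then $[y-40,y]$ lies within $s$ of $\rE W$, and
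$$
\rP(y-40\le W<y)\ge\frac{40}{s\sqrt{2\pi e}}-\frac8s\ge\frac1s.
$$
Thus $q(y)\ge e^{-40}/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Realize $\omega$ as the nonzero numbers among $a_+(\Gamma_j)$ and $a_-(\Gamma_j')$, where $(\Gamma_j)$ and $(\Gamma'_j)$ are the arrival times of two independent unit rate Poisson processes. Condition on $\Gamma_1=u$ and $\Gamma_1'=v$. Then $X$ is the sum of $a_+(u)E$, $a_-(v)E'$, and an independent variable in $TS^1_{-1}$ whose Rosi\'nski measure is infinite and carried by $[a_-(v),a_+(u)]$. Its cumulant generating function is $K_{u,v}$. Its density $f_{u,v}$ is the convolution of an exponential density with an atomless law, and so it is continuous. The same is true of $f_\omega$. Therefore
$$
f(x)=\int_0^\infty\int_0^\infty f_{u,v}(x)\,e^{-u-v}\,\rd u\,\rd v\quad\mbox{for every }x.
$$

Since $K_{u,v}$ tends to infinity at the finite endpoints of its domain, $K_{u,v}'(\theta)=x$ is solvable exactly when $x$ is interior to the convex hull of the conditional support. If it is not solvable then $f_{u,v}(x)=0$, and the conditional tail also vanishes if $x>K_{u,v}'(0)$.

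Suppose that $\theta$ is a solution, and let $q(y)=e^{\theta y-K_{u,v}(\theta)}f_{u,v}(y)$. This density has mean $x$ and variance $\sigma^2$. The tilt moves each point $a$ to $a/(1-\theta a)$, which is an increasing function of $a$ that vanishes at zero. The two exponential summands therefore still have the extreme scales. After dividing by the one of larger modulus, we can apply Lemma \ref{lem:edge}. It gives $q(x)\asymp1/\sigma$, that is, $f_{u,v}(x)\asymp S_{u,v}(x)$.

If $\theta>0$, then the conditional tail equals
$$
e^{K_{u,v}(\theta)-\theta x}\int_0^\infty e^{-\theta y}q(x+y)\,\rd y.
$$
By Lemma \ref{lem:edge} this integral lies between $(c/\sigma)\int_0^{c\sigma}e^{-\theta y}\rd y$ and $1\wedge C/(\theta\sigma)$. So it is comparable to $1/(1+\theta\sigma)$. If $x\le K_{u,v}'(0)$, then the same lemma, applied without a tilt, shows that the conditional tail is at least $c^2$. In all cases the conditional tail is comparable to $T_{u,v}(x)$. Integrating over $u$ and $v$ finishes the proof.
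\end{proof}

\begin{thebibliography}{99}

\bibitem{BNK} O.~E. Barndorff-Nielsen and C.~Kl\"uppelberg. Tail exactness of multivariate saddlepoint approximations. \emph{Scand. J. Statist.}, 26:253--264, 1999.

\bibitem{BMS} O.~E. Barndorff-Nielsen, M.~Maejima, and K.~Sato. Some classes of multivariate infinitely divisible distributions admitting stochastic integral representations. \emph{Bernoulli}, 12:1--33, 2006.

\bibitem{Borell} C.~Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.}, 12:239--252, 1974.

\bibitem{CGMY} P.~Carr, H.~Geman, D.~B. Madan, and M.~Yor. The fine structure of asset returns: an empirical investigation. \emph{J. Business}, 75:305--332, 2002.

\bibitem{CKK} Z.-Q. Chen, P.~Kim, and T.~Kumagai. Global heat kernel estimates for symmetric jump processes. \emph{Trans. Amer. Math. Soc.}, 363:5021--5055, 2011.

\bibitem{ChoKim} S.~Cho and P.~Kim. Estimates on transition densities of subordinators with jumping density decaying in mixed polynomial orders. \emph{Stochastic Process. Appl.}, 139:229--279, 2021.

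\bibitem{Daniels} H.~E. Daniels. Saddlepoint approximations in statistics. \emph{Ann. Math. Statist.}, 25:631--650, 1954.

\bibitem{GPT} N.~Gantert, J.~Prochno, and P.~Tuchel. Large deviations for sums of multivariate stretched-exponential random variables: the few-big-jumps principle. arXiv:2602.01168, 2026.

\bibitem{Grabchak} M.~Grabchak. On a new class of tempered stable distributions: moments and regular variation. \emph{J. Appl. Probab.}, 49:1015--1035, 2012.

\bibitem{GLT} T.~Grzywny, \L.~Le\.zaj, and B.~Trojan. Transition densities of subordinators of positive order. \emph{J. Inst. Math. Jussieu}, 22:1119--1179, 2023.

\bibitem{Jensen} J.~L. Jensen. \emph{Saddlepoint Approximations}. Oxford University Press, 1995.

\bibitem{KaletaPonikowski} K.~Kaleta and D.~Ponikowski. On directional convolution equivalent densities. arXiv:2109.06336, 2021.

\bibitem{KaletaSztonyk} K.~Kaleta and P.~Sztonyk. Small-time sharp bounds for kernels of convolution semigroups. \emph{J. Anal. Math.}, 132:355--394, 2017.

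\bibitem{Kwasnicki} M.~Kwa\'snicki. Fluctuation theory for L\'evy processes with completely monotone jumps. \emph{Electron. J. Probab.}, 24, paper 40, 2019.

\bibitem{LastPenrose} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{LV} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms}, 30:307--358, 2007.

\bibitem{NN} Yu.~Nesterov and A.~Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.

\bibitem{PruittTaylor} W.~E. Pruitt and S.~J. Taylor. The potential kernel and hitting probabilities for the general stable process in $R^N$. \emph{Trans. Amer. Math. Soc.}, 146:299--321, 1969.

\bibitem{Rosinski} J.~Rosi\'nski. Tempering stable processes. \emph{Stochastic Process. Appl.}, 117:677--707, 2007.

\bibitem{Sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

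\bibitem{Sztonyk1} P.~Sztonyk. Estimates of tempered stable densities. \emph{J. Theoret. Probab.}, 23:127--147, 2010.

\bibitem{Sztonyk2} P.~Sztonyk. Estimates of densities for L\'evy processes with lower intensity of large jumps. arXiv:1505.04831, 2015.

\bibitem{Watanabe} T.~Watanabe. Asymptotic estimates of multi-dimensional stable densities and their applications. \emph{Trans. Amer. Math. Soc.}, 359:2851--2879, 2007.

\end{thebibliography}

\end{document}
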